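\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remar}[example]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[example]{Theorem}
\newtheorem{lemm}[example]{Lemma}
\newtheorem{corol}[example]{Corollary}

\def\ex{\operatorname{ex}}
\def\Aff{\operatorname{Aff}}
\def\Aut{\operatorname{Aut}}
\def\dist{\operatorname{dist}}
\def\Var{\operatorname{Var}}
\def\ol{\overline}
\def\eps{\varepsilon}
\def\cT{\mathcal T}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cP{\mathcal P}

\numberwithin{equation}{section}

\begin{document}

\title[Simultaneous realization on Bratteli diagrams]{Subdiagrams and simultaneous realization of ergodic systems on Bratteli diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $B$ be a simple Bratteli diagram and let $K$ be the simplex of its tail invariant probability measures. We ask which families of ergodic automorphisms, indexed by the ergodic measures of $B$, can be realized all at once by one minimal homeomorphism of the path space. We prove that every continuous family can be realized if and only if the ergodic measures form a $\sigma$-compact set. This is also the exact condition under which all ergodic measures are supported by subdiagrams defined at one common scale. For arbitrary $K$, every aperiodic zero-dimensional system with simplex $K$ has a model on $B$, simultaneously for all its invariant measures. On the Poulsen simplex even constant families cannot be realized: every homeomorphism with this simplex has continuum many pairwise non-isomorphic ergodic measures. Two explicit diagrams illustrate the results.
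\end{abstract}

\maketitle

\section{Introduction and background}\label{introduction}

\subsection{Motivation and main results}
Every minimal homeomorphism of a Cantor set can be represented on the path space of a simple Bratteli diagram \cite{HPS}. Its invariant measures depend only on the diagram, and they determine its topological orbit equivalence class \cite{GPS}. Adamska, Bezuglyi, Karpel and Kwiatkowski \cite{ABKK} studied these measures through the subdiagrams that support them. They found criteria for a measure on a subdiagram to have a finite extension and counted the ergodic measures for a class of diagrams of finite rank. They left open the description of supports on a general diagram. Supporting subdiagrams for some diagrams of infinite rank were later found in \cite{BKK} and \cite{BDK}.

Once the ergodic measures are known, one wants to know what dynamics they can carry. By the Jewett--Krieger theorem \cite{J,Kr}, any ergodic automorphism occurs on a uniquely ergodic Cantor system. Ormes \cite{O} showed that it occurs on any prescribed ergodic measure, within any prescribed orbit equivalence class. Kornfeld and Ormes \cite{KO} extended this to countably many ergodic measures and arbitrary automorphisms attached to them.

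In general there are uncountably many ergodic measures, since every metrizable Choquet simplex occurs \cite{D91}. Downarowicz \cite{D06} posed the problem of describing the possible \emph{assignments} of automorphisms to the extreme points of a simplex. He proved that the assignment of an aperiodic zero-dimensional system, and its restriction to a closed face, is also the assignment of some minimal Cantor system \cite{D06,D08}. The possible entropy functions were found in \cite{DS}. The survey \cite{DK} discusses the problem and gives zero-dimensional models for aperiodic systems whose ergodic measures form a compact set or a suitable countable union of compact sets. Recently Elliott and Niu \cite{EN} showed that, for free minimal Cantor actions of amenable groups, the simplex determines the orbit structure in a uniform measure-theoretic sense. To our knowledge, realization within a given topological orbit equivalence class was known only for countably many measures. It was also not known whether an assignment that is continuous, or even constant, can always be realized.

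We consider the following problems for a simple Bratteli diagram $B$.

(A) When can all ergodic measures of $B$ be located on subdiagrams defined by one common rule?

(B) Which families of automorphisms can the ergodic measures of $B$ carry simultaneously? Does the answer depend on anything but the simplex?

(C) Can the shape of the simplex alone force the ergodic measures to be non-isomorphic?

Our main result, Theorem \ref{main}, says that \emph{every continuous family of ergodic automorphisms is realized on $B$ if and only if the set of ergodic measures is $\sigma$-compact}, and that the same condition answers (A). Continuity is necessary, so in the $\sigma$-compact case the realizable families are completely described. For every simplex, we show that they depend only on the simplex. The answer to (C) is affirmative.

The rest of this section fixes notation. Section \ref{supports} treats (A). In Section \ref{realization} we prove a realization theorem for increasing sequences of faces of an arbitrary simplex. It contains the orbit equivalence theorems of \cite{O,KO} and, for homeomorphisms, the theorems of \cite{D06,D08} quoted above. As in those papers, the method is to copy towers from one system to another. Here the copying has to be exact on the diagram and uniform in the measure. In Section \ref{families} we find a spectral obstruction to realization and prove the main result. Section \ref{poulsen} answers (C), and Section \ref{examples} contains examples.

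\subsection{Invariant measures for Cantor dynamical systems}
For a homeomorphism $S$ of a compact metric space $Y$, let $M(Y,S)$ be the simplex of invariant probability measures. If $K$ is a metrizable Choquet simplex, we write $\ex K$ for its set of extreme points and $\Aff(K)$ for the space of continuous affine functions on $K$. We use the following standard facts \cite{Al}. The set $\ex K$ is a $G_\delta$. Every $\mu\in K$ is the barycenter of a unique probability measure $\xi_\mu$ on $\ex K$, its ergodic decomposition. If $\mu$ lies in a closed face $\Delta$, then $\xi_\mu$ is carried by $\Delta$. A subspace of $\Aff(\Delta)$ that contains the constants and separates points is uniformly dense.

Let $\Aut[0,1]$ be the group of automorphisms of the unit interval with Lebesgue measure, with the weak topology. A \emph{family over $K$} is a map $\mu\mapsto T_\mu$ from $\ex K$ to the set of ergodic elements of $\Aut[0,1]$. It is \emph{realized by} $(Y,S)$ if there is an affine homeomorphism $\Psi\colon K\to M(Y,S)$ such that $(Y,\Psi\mu,S)$ is isomorphic to $T_\mu$ for every $\mu\in\ex K$.

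\subsection{Bratteli diagrams and their subdiagrams}
A Bratteli diagram $B$ has finite nonempty levels $V_0=\{v_0\},V_1,V_2,\dots$, and $f^{(n)}_{v,w}$ edges between $w\in V_n$ and $v\in V_{n+1}$. Every vertex has an outgoing edge, and every vertex other than $v_0$ has an incoming edge. Let $X=X_B$ be the space of infinite paths from $v_0$, and let $v_n(x)$ be the vertex of $x$ at level $n$. Two paths are \emph{tail equivalent} if they share all but finitely many edges. Throughout, $X$ is a Cantor set and $B$ is \emph{simple}, which means that all tail classes are dense.

For $v\in V_n$, the \emph{tower} $X_v^{(n)}$ is the set of paths through $v$. Its \emph{floors} are the cylinders $[e]$, where $e$ is a path from $v_0$ to $v$. Their number is the \emph{height} $h_v$, and $\min_{v\in V_n}h_v\to\infty$. A \emph{vertex subdiagram} $\ol B$ consists of nonempty sets $W_n\subset V_n$ and all edges between them. We allow $W_n=V_n$, and we write $\ol h_v$ for the heights in $\ol B$.

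\subsection{Measures on Bratteli diagrams}
From now on $K$ is the simplex of tail invariant probability measures on $X$. Each of them is non-atomic and positive on cylinders. A tail invariant probability $\ol\mu$ on $X_{\ol B}$ extends by invariance to the saturation of $X_{\ol B}$. If $\ol p_v$ is the $\ol\mu$-measure of a cylinder ending at $v$, the extension has total mass
\begin{equation}\label{mass}
\lim_{n\to\infty}\sum_{v\in W_n}h_v\ol p_v ;
\end{equation}
see \cite[Section 1]{ABKK}.

Enumerate the cylinders as $A_1,A_2,\dots$ and put $d(\mu,\nu)=\sum_i2^{-i}|\mu(A_i)-\nu(A_i)|$. For each vertex $v$, fix an infinite path starting at $v$. Let $\lambda_v$ be the uniform measure on the $h_v$ points of $X$ that end with this path. All limit points of the measures $\lambda_v$, as the level of $v$ grows, belong to $K$. If $\mu\in K$ and $A$ is clopen, then for large $n$ the functions $\lambda_{v_n(x)}(A)$ form a reversed martingale. Hence, for $\mu$-almost every $x$,
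\begin{equation}\label{martingale}
\lambda_{v_n(x)}\ \text{converges to the ergodic component of }\mu\text{ at }x.
\end{equation}

A family over $K$ is \emph{realized on $B$} if there is a minimal homeomorphism $T$ of $X$ such that $M(X,T)=K$ and $(X,\mu,T)$ is isomorphic to $T_\mu$ for all $\mu\in\ex K$. By \cite[Theorems 2.2 and 2.3]{GPS}, the equality $M(X,T)=K$ implies that $T$ is topologically orbit equivalent to the tail relation, and to every minimal homeomorphism with these invariant measures. By \cite{HPS}, every orbit equivalence class of minimal Cantor systems arises from some $B$ in this way.

\section{Subdiagrams supporting ergodic measures}\label{supports}

A \emph{scale} is a sequence of levels $n_1<n_2<\cdots$ together with positive numbers $r_k\to0$. For $\mu\in K$, put
$$
W_k(\mu)=\{v\in V_{n_k}: d(\lambda_v,\mu)\le r_k\},\qquad
Y_N(\mu)=\{x: v_{n_k}(x)\in W_k(\mu)\ \text{for all }k\ge N\}.
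$$
If $Y_N(\mu)$ is nonempty, it is the path space of the vertex subdiagram formed by the vertices that its paths visit. We say that the scale \emph{captures} $\mu$ if $\mu(Y_N(\mu))>0$ for some $N$.

\begin{thm}\label{scale}
{\rm(1)} The measures captured by a given scale form a $\sigma$-compact subset of $\ex K$.

{\rm(2)} For every $\sigma$-compact set $\Gamma\subset\ex K$ there is a scale that captures all $\mu\in\Gamma$. It can be chosen so that, for $\mu\in\Gamma$ and all large $N$, the subdiagram with path space $Y_N(\mu)$ is uniquely ergodic and $\mu$ is the normalized extension of its measure.
\end{thm}

\begin{proof}
(1) By \eqref{martingale}, the ergodic component at almost every point of $Y_N(\mu)$ is $\mu$ itself. So a captured measure is ergodic. If $\mu_j\to\mu$, then for each $k$ we have $W_k(\mu_j)\subset W_k(\mu)$ for large $j$. Imposing finitely many of the conditions that define $Y_N$, and then letting their number grow, we get $\mu(Y_N(\mu))\ge\limsup_j\mu_j(Y_N(\mu_j))$. Hence the sets $\{\mu:\mu(Y_N(\mu))\ge1/i\}$ are compact.

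(2) Write $\Gamma$ as an increasing union of compact sets $\Gamma_k$, and put $n_0=0$. Given $n_{k-1}$, choose $r_k\le2^{-k}$ so that measures at distance at most $r_k$ differ by at most $2^{-k}$ on every union of cylinders of length $n_{k-1}$. For clopen $A$, the integral $\int|\lambda_{v_n(x)}(A)-\mu(A)|\,d\mu(x)$ is continuous in $\mu$ and eventually decreasing in $n$. It tends to zero if $\mu$ is ergodic. By Dini's theorem we can choose $n_k$ so that
$$
\mu\{x:v_{n_k}(x)\notin W_k(\mu)\}\le2^{-k}\qquad(\mu\in\Gamma_k).
$$

Let $N\ge3$ and $\mu\in\Gamma_N$. Then $\mu(Y_N(\mu))>0$. If $k\ge N$ and $v\in W_{k+1}(\mu)$, the proportion of paths from $v_0$ to $v$ that miss $W_k(\mu)$ is at most $2^{-k}+2^{-k-1}$. By induction, every vertex $v$ of the subdiagram at a level $n_k$ satisfies
$$
\ol h_v/h_v\ge\prod_{j\ge N}(1-2^{1-j})\ge1/2 .
$$
By \eqref{mass}, every invariant probability on the subdiagram has an extension of mass at most $2$. This extension is carried by paths with $\lambda_{v_{n_k}(x)}\to\mu$. By \eqref{martingale}, it is a multiple of $\mu$.
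\end{proof}

\begin{remar}
Simplicity was not used here. Taking $\Gamma=\{\mu\}$, we see that every ergodic probability measure on a Bratteli diagram is the extension of the measure of a uniquely ergodic vertex subdiagram.
\end{remar}

\section{Simultaneous realization of invariant measures}\label{realization}

\begin{thm}\label{faces}
Let $\Delta_1\subset\Delta_2\subset\cdots$ be nonempty closed faces of $K$, and let $S$ be a homeomorphism of a zero-dimensional compact metric space $Z$. Let $\Psi\colon\bigcup_n\Delta_n\to M(Z,S)$ be a map whose restriction to each $\Delta_n$ is an affine homeomorphism onto a closed face. Suppose that no $\Psi\mu$ gives mass to the periodic points.

Then there are a minimal homeomorphism $T$ of $X$ with $M(X,T)=K$, an invariant Borel set $Z_0\subset Z$, and a Borel injection $\phi\colon Z_0\to X$ with $\phi S=T\phi$, such that
$$
(\Psi\mu)(Z_0)=1\quad\text{and}\quad\phi_*(\Psi\mu)=\mu\qquad\text{for all }\mu\in\textstyle\bigcup_n\Delta_n .
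$$
\end{thm}

The proof builds towers on $X$ and on $Z$ in turn. We keep the measure of each tower of $Z$ below that of the corresponding tower of $X$, up to a factor close to $1$. This one-sided bound lets us correct the errors later by rewriting only a few long intervals of each orbit.

We delete the periodic points from $Z$ and keep the name $Z$ for the remaining space. Clopen sets are understood relative to this space. For $A\subset Z$ we write $\mu(A)$ in place of $(\Psi\mu)(A)$, and likewise for integrals. A \emph{simple function} is a locally constant function with finitely many values. For an open set $A$, the function $\mu\mapsto\mu(A)$ is lower semicontinuous on each $\Delta_n$. So the integral of a simple function belongs to $\Aff(\Delta_n)$. These integrals separate points, and hence are dense in $\Aff(\Delta_n)$. The same holds for simple functions on $X$.

A \emph{base} is a clopen subset of $Z$ that all orbits visit with uniformly bounded gaps. Every base $D$ contains a base with gaps at least $L$, for any given $L$. This is Krieger's marker argument. Partition $Z$ into countably many clopen sets $U_i$ with $U_i\cap S^kU_i=\emptyset$ for $0<k<L$, and put
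$$
D_i=(D\cap U_i)\setminus\bigcup_{j<i}\ \bigcup_{|k|<L}S^kD_j .
$$
Then $\bigcup_iD_i$ is clopen, its visits are at least $L$ apart, and it is within $L$ steps of every point of $D$.

Splitting a base into finitely many clopen sets with constant return time gives a \emph{tower partition} of $Z$. By splitting further, we can make its floors refine any given finite clopen partition. A statement holds for \emph{sufficiently fine} tower partitions of $Z$ if it holds whenever the heights exceed some bound and the floors refine some finite clopen partition. A tower partition of $X$ is one of the form $\{X_v^{(m)}:v\in V_m\}$, and sufficiently fine means that $m$ is large. If $\varphi$ is constant on the floors of a tower $C$, then $\varphi(C)$ denotes its average over these floors.

\begin{lemm}\label{averaging}
Let $\Delta'\subset\Delta$ be two of the faces $\Delta_n$. Fix $\eta>0$, finitely many functions $f\in\Aff(\Delta)$, and finitely many simple functions $\varphi$ on $X$ (respectively, on $Z$). In every sufficiently fine tower partition of $X$ (respectively, of $Z$) one can attach a measure $\mu_C\in\Delta$ to each tower $C$, and declare some towers \emph{typical}, so that:

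{\rm(a)} $|\varphi(C)-\int\varphi\,d\mu_C|<\eta$ for each typical $C$ and each $\varphi$;

{\rm(b)} for $\mu\in\Delta$, the atypical towers have total measure less than $\eta$, and
$$
\Big|\sum_C\mu(C)f(\mu_C)-f(\mu)\Big|<\eta\quad\text{for each }f;
$$

{\rm(c)} for $\mu\in\Delta'$, the towers with $\mu_C\notin\Delta'$ have total measure less than $\eta$.
\end{lemm}

\begin{proof}
For each $f$, add to the list a simple function $\varphi_f$ whose integral is within $\eta/4$ of $f$ on $\Delta$. Collect all the simple functions into a map $\Phi$ with values in $\mathbb R^q$, with the maximum norm. Let $Q$ and $Q'$ be the compact convex sets of values of $\int\Phi\,d\mu$ for $\mu\in\Delta$ and $\mu\in\Delta'$. We claim that
\begin{equation}\label{concentration}
\sup_{\mu\in\Delta}\sum_C\mu(C)\dist(\Phi(C),Q)
\end{equation}
is arbitrarily small for sufficiently fine partitions.

On $X$, the sum is continuous in $\mu$. It eventually decreases with the level, because $\dist(\cdot,Q)$ is convex. It tends to zero by \eqref{martingale}, because the ergodic components of $\mu$ lie in $\Delta$. Dini's theorem gives the claim.

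On $Z$, put $\Phi_N=\frac1N\sum_{k<N}\Phi\circ S^k$ and $e_N(\mu)=\int\dist(\Phi_N,Q)\,d\mu$. The functions $e_N$ are continuous, and $e_{2N}\le e_N$. By the ergodic theorem they tend to zero, because $\Psi(\Delta)$ is a closed face. So some $e_N$ is uniformly small. If all heights are at least $L$, convexity bounds the sum in \eqref{concentration} by $e_N(\mu)+2N\|\Phi\|_\infty/L$. This proves the claim. It holds equally for $\Delta'$ and $Q'$.

Choose $\beta>0$ with $(1+2\|\Phi\|_\infty)\beta<\eta/2$, and make both suprema less than $\beta^2$. Call $C$ typical if $\dist(\Phi(C),Q)<\beta$. For such $C$ choose $\mu_C$ with $\|\Phi(C)-\int\Phi\,d\mu_C\|<\beta$, and take it in $\Delta'$ whenever possible. For the other towers choose $\mu_C\in\Delta$ arbitrarily. Then (a) holds, and Markov's inequality gives (c) and the first part of (b). The second part follows from
$$
\sum_C\mu(C)\varphi_f(C)=\int\varphi_f\,d\mu,\qquad
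\sum_C\mu(C)\Big|\varphi_f(C)-\int\varphi_f\,d\mu_C\Big|<\eta/2 .\qedhere
$$
\end{proof}

\begin{lemm}\label{splitting}
Let $\Delta$ be one of the faces and let $A\subset Z$ be clopen. Let $f_1,\dots,f_r\in\Aff(\Delta)$ be strictly positive, with $\sum_if_i(\mu)>\mu(A)$ on $\Delta$. Then $A$ has a partition into clopen sets $A^1,\dots,A^r$ with $\mu(A^i)<f_i(\mu)$ on $\Delta$.
\end{lemm}

\begin{proof}
Choose $\theta>0$ such that $f_i>\theta$ and $\sum_i(f_i(\mu)-\theta)>\mu(A)+\theta$ on $\Delta$. Apply Lemma \ref{averaging} to $1_A$ and the $f_i$, with $\eta=\theta/3$ and heights greater than $1/\eta$. A typical tower $C$ of height $H$ has fewer than $\sum_i(f_i(\mu_C)-\theta)H$ floors in $A$. Distribute them so that $A^i$ receives at most $\lceil(f_i(\mu_C)-\theta)H\rceil$. Put the part of $A$ that lies in atypical towers into $A^1$. Then
$$
\mu(A^i)\le\sum_C\mu(C)(f_i(\mu_C)-\theta+\eta)+\eta<f_i(\mu).\qedhere
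$$
\end{proof}

A \emph{castle} $\cT$ of level $m$ is a partition of the set of paths from $v_0$ to $V_m$ into ordered lists $u=(e_1,\dots,e_{h_u})$, called \emph{chains}, such that the paths in each chain end at the same vertex. Put
$$
p_u(\mu)=\mu([e_1]),\qquad \pi(\mu)=(h_up_u(\mu))_{u\in\cT}\qquad(\mu\in K).
$$
Thus $\pi(\mu)$ is a strictly positive probability vector that depends continuously and affinely on $\mu$. Distances between vectors indexed by $\cT$ are measured in the $\ell^1$-norm.

We regard $\cT$ as an alphabet in which the letter $u$ has length $h_u$. The length $|\omega|$ of a word is the sum of the lengths of its letters. Its \emph{composition} $\pi(\omega)$ is the probability vector that records the proportion of this length taken by each letter. In each castle we fix a letter $u_*$. A word is \emph{admissible} if it has at least two letters and begins and ends with $u_*$. The castle is \emph{coprime} if $\gcd\{h_u\}=1$.

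For a coprime castle there is a constant $\kappa$ with the following property.

\smallskip
\noindent$(*)$ \emph{For every probability vector $b$ on $\cT$ and every integer $\ell\ge\kappa$, there is an admissible word $\omega$ with $|\omega|=\ell$ and $\|\pi(\omega)-b\|\le\kappa/\ell$.}

\smallskip
\noindent Indeed, choose $g$ so that every integer at least $g$ is a sum of heights. Take $\lfloor(\ell-g-2h_{u_*})b_u/h_u\rfloor$ copies of each $u$ and two more copies of $u_*$. The length still missing lies between $g$ and $g+\sum_uh_u$, and we fill it with any letters.

A \emph{tiling} of $Z$ by $\cT$ is a locally constant map $c$ from $Z$ to the paths of length $m$ such that each sequence $(c(S^kz))_{k\in\mathbb Z}$ is a concatenation of chains. Put $\pi_c(\mu)=(\mu\{z:c(z)\in u\})_{u\in\cT}$.

\begin{lemm}\label{rewriting}
Let $\cT$ be a coprime castle, let $\Delta'\subset\Delta$ be two of the faces, and let $0<\eps\le1$. Suppose that a tiling $c$ satisfies, coordinatewise,
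\begin{equation}\label{domination}
(1-\eps)\pi_c(\mu)\le\pi(\mu)\qquad(\mu\in\Delta').
\end{equation}
Given $\delta>0$ and a finite clopen partition $\cP$ of $Z$, there are a tower partition $\cC$ of $Z$, whose floors refine $\cP$, and admissible words $\omega_C$, $C\in\cC$, such that $|\omega_C|$ is the height of $C$ and:

{\rm(a)} $\dist(\pi(\omega_C),\pi(\Delta))<\delta$ for every $C$;

{\rm(b)} $\|\sum_C\mu(C)\pi(\omega_C)-\pi(\mu)\|<\delta$ for $\mu\in\Delta$;

{\rm(c)} the tiling $c'$ obtained by writing $\omega_C$ along each $C$ satisfies $\mu\{c'\ne c\}<2\eps$ for $\mu\in\Delta'$.
\end{lemm}

\begin{proof}
Choose $\ell\ge\kappa$ with $\kappa/\ell<\delta/4$. The points at which a chain of $c$ begins form a base. Inside it, choose the base of a tower partition $\cD$ with heights at least $\ell$, such that $c$ is constant on the floors of $\cD$. Let $H$ be the largest height in $\cD$.

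Next choose a tower partition $\cC$ whose base lies in that of $\cD$, whose heights are at least $L\ge\ell$, and whose floors refine $\cP$ and the floors of $\cD$. We take it fine enough for Lemma \ref{averaging} to apply to the indicators of the sets $\{c\in u\}$ and to the coordinates of $\pi(\mu)$. The numbers $\eta$ and $L$ are specified below. Each $C\in\cC$ consists of consecutive complete passes through towers of $\cD$, and $c$ spells a word $\omega^0_C$ along it.

If $C$ is atypical or $\mu_C\notin\Delta'$, use $(*)$ to choose $\omega_C$ with composition within $\kappa/L$ of $\pi(\mu_C)$.

Otherwise $\|\pi(\omega_C^0)-\pi_c(\mu_C)\|<|\cT|\eta$, and \eqref{domination} shows that
$$
b_C=\eps^{-1}\big(\pi(\mu_C)-(1-\eps)\pi_c(\mu_C)\big)
$$
is a probability vector. For each $D\in\cD$, erase $\lceil\eps N_D\rceil$ of the $N_D$ passes of $C$ through $D$. Erase the first and the last pass of $C$ as well. Fill each erased pass with an admissible word of the same length and of composition within $\kappa/\ell$ of $b_C$. Call the resulting word $\omega_C$, and put $e=(|\cD|+2)H/L$. The erased proportion of $C$ lies between $\eps$ and $\eps+e$. The passes that remain contribute $(1-\eps)\pi(\omega_C^0)$ to $\pi(\omega_C)$, with an error at most $e$. Therefore
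$$
\|\pi(\omega_C)-\pi(\mu_C)\|\le|\cT|\eta+2e+\kappa/\ell .
$$

For small $\eta$ and large $L$, we get $\|\pi(\omega_C)-\pi(\mu_C)\|<\delta/2$ in both cases. This gives (a), and also (b) by Lemma \ref{averaging}(b). For $\mu\in\Delta'$, Lemma \ref{averaging}(b),(c) gives $\mu\{c'\ne c\}\le\eps+e+2\eta$, which we may assume is less than $2\eps$.
\end{proof}

We now copy the words $\omega_C$ to the diagram. Let $u=(e_1,\dots,e_h)$ be a chain, and let $e'$ be a path from its end vertex to a vertex $t$ at a level $m'>m$. We call $(e_1e',\dots,e_he')$ a \emph{piece of type $u$} ending at $t$. These pieces partition the paths from $v_0$ to $t$. A castle of level $m'$ \emph{refines} $\cT$ if each of its chains is a concatenation of pieces. Each such chain spells a word in the alphabet $\cT$.

\begin{lemm}\label{copying}
Let $0<\gamma<1$, and let $\rho$ be the smaller of $\gamma$ and $\min\{\pi(\mu)_u:\mu\in K,\ u\in\cT\}$. Let $\cC$ and $\omega_C$ be given by Lemma \ref{rewriting} with $\delta<\gamma\rho/8$. Then there are a coprime castle $\cT'$ refining $\cT$ and disjoint sets $\cT'_C\subset\cT'$, $C\in\cC$, such that:

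{\rm(a)} every chain of $\cT'$ spells an admissible word $\omega$ with $\dist(\pi(\omega),\pi(K))<\rho$; in particular, $\omega$ contains all letters;

{\rm(b)} every chain in $\cT'_C$ spells $\omega_C$, and $\sum_{u\in\cT'_C}h_up_u(\mu)>(1-\gamma)\mu(C)$ for $\mu\in\Delta$.
\end{lemm}

\begin{proof}
Put $s_C(\mu)=\mu(C)$, so that $s_C\in\Aff(\Delta)$. Add two extra indices $C$ with $s_C=0$. By $(*)$, give them admissible words $\omega_C$ of consecutive lengths, with compositions within $\delta$ of $\pi(\Delta)$. Let $\theta$ be $\delta$ divided by the total number of indices.

For $t\in V_{m'}$, let $b_t$ be the probability vector that records the proportion of paths to $t$ lying in pieces of each type. Its coordinates are the averages over $X_t^{(m')}$ of fixed simple functions. Apply Lemma \ref{averaging} on $X$ to these functions and to the $s_C$, with $\eta<\min(\theta/4,\delta/|\cT|)$. Write $\mu_t\in\Delta$ for the measure attached to $X_t^{(m')}$. Take $m'$ so large that, in addition, every $t\in V_{m'}$ satisfies
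$$
\dist(b_t,\pi(K))<\delta,\qquad \sum_C|\omega_C|<\delta h_t,\qquad \gamma\rho h_t>4h_{u_*}.
$$

Let $t$ be typical. For each index $C$, we want to assemble from the pieces ending at $t$ exactly
$$
\Big\lceil\big((1-\gamma)s_C(\mu_t)+\theta\big)h_t/|\omega_C|\Big\rceil
$$
chains spelling $\omega_C$. By Lemma \ref{rewriting}(b), the vector of proportions of the paths to $t$ that these chains require is within $3\delta$ of $(1-\gamma)\pi(\mu_t)$. The available vector $b_t$ is within $\delta$ of $\pi(\mu_t)$. So their difference is within $4\delta$ of $\gamma\pi(\mu_t)$, and all its coordinates exceed $\gamma\rho/2$. Hence the chains can be assembled, and at least two pieces of type $u_*$ are left over. Join all the leftover pieces into one more chain, spelling an admissible word. Its composition is within $8\delta/\gamma<\rho$ of $\pi(\mu_t)$.

If $t$ is atypical, join all pieces ending at $t$ into one chain spelling an admissible word. Its composition is $b_t$.

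This defines $\cT'$, and (a) holds. Typical vertices exist, so the two extra words occur and $\cT'$ is coprime. Let $\cT'_C$ consist of the chains made for the index $C$. For $\mu\in\Delta$,
\begin{align*}
\sum_{u\in\cT'_C}h_up_u(\mu)&\ge\sum_{t\ \mathrm{typical}}\mu(X_t^{(m')})\big((1-\gamma)s_C(\mu_t)+\theta\big)\\
&\ge(1-\gamma)s_C(\mu)-2\eta+\theta(1-\eta)>(1-\gamma)s_C(\mu).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{faces}]
Put $\Delta_0=\Delta_1$. Fix a refining sequence $\cP_n$ of finite clopen partitions of $Z$ that separates points. We construct coprime castles $\cT_n$ of levels $m_0<m_1<\cdots$ and tilings $c_n$ with the following properties. Here $\pi$ refers to the castle $\cT_n$.
\begin{enumerate}
\item[(i)] $(1-2^{-n})\pi_{c_n}(\mu)\le\pi(\mu)$ for $\mu\in\Delta_n$.
\item[(ii)] $\cT_{n+1}$ refines $\cT_n$. Its chains spell admissible words that contain all letters and have compositions within $2^{-n}$ of $\pi(K)$.
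\item[(iii)] $\mu\{z:c_{n+1}(z)\text{ does not extend }c_n(z)\}<2^{1-n}$ for $\mu\in\Delta_n$.
\item[(iv)] $c_{n+1}(z)$ determines the atom of $\cP_n$ that contains $z$.
\end{enumerate}

Start with $m_0=0$, the one chain consisting of the empty path, and the constant tiling. Given $\cT_n$ and $c_n$, apply Lemmas \ref{rewriting} and \ref{copying} with $\Delta'=\Delta_n$, $\Delta=\Delta_{n+1}$, $\eps=2^{-n}$, $\gamma=2^{-n-1}$ and $\cP=\cP_n$. Put $\cT_{n+1}=\cT'$, so that (ii) holds.

By Lemma \ref{copying}(b), the sum of the functions $p_u/(1-\gamma)$, $u\in\cT'_C$, exceeds the measure of the bottom floor of $C$ on $\Delta_{n+1}$. By Lemma \ref{splitting}, this floor splits into clopen sets $A^u$, $u\in\cT'_C$, with $(1-\gamma)\mu(A^u)<p_u(\mu)$. Define $c_{n+1}$ by writing the chain $u$ along the part of $C$ above $A^u$. Then (i) holds for $n+1$. The path $c_{n+1}(z)$ extends $c'(z)$, which gives (iii). It also determines the floor of $\cC$ that contains $z$, which gives (iv).

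\smallskip
\emph{The homeomorphism.} Let $P_n^-$ and $P_n^+$ be the unions of the cylinders of the first and of the last paths of the chains of $\cT_n$. Replacing the initial segment $e_i$ of a path by the next member $e_{i+1}$ of its chain defines a homeomorphism $X\setminus P_n^+\to X\setminus P_n^-$. By (ii), these maps extend one another. Since the words are admissible, each of $P_{n+1}^{\pm}$ lies in a single cylinder of length $m_n$. So the sets $P_n^\pm$ decrease to points $x^\pm$. Setting $Tx^+=x^-$, we obtain a homeomorphism $T$ of $X$ with $TP_n^+=P_n^-$. Every orbit runs through a whole chain of $\cT_{n+1}$, and hence meets every cylinder of length $m_n$. Thus $T$ is minimal.

The measures in $K$ are non-atomic and tail invariant, so $T$ preserves them. Conversely, let $\nu\in M(X,T)$. It gives equal masses to the cylinders of each chain. The vector of its masses on the chains of $\cT_n$ is a convex combination of the compositions in (ii). So it is within $2^{-n}$ of $\pi(\mu_n)$ for some $\mu_n\in K$. Then $\mu_n\to\nu$, and $\nu\in K$.

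\smallskip
\emph{The isomorphism.} Let $Z_0$ be the set of $z$ such that, for each $k\in\mathbb Z$ and all large $n$, the path $c_n(S^kz)$ is extended by $c_{n+1}(S^kz)$ and is not the last member of its chain. The chains of $\cT_n$ have height at least $2^n$. By this, (iii) and the Borel--Cantelli lemma, $\mu(Z_0)=1$ for every $\mu\in\bigcup_n\Delta_n$.

For $z\in Z_0$, let $\phi(z)$ be the infinite path that begins with $c_n(z)$ for all large $n$. Then $\phi$ is Borel and $\phi S=T\phi$. It is injective by (iv). Let $\mu\in\Delta_n$. By (i), $\|\pi_{c_n}(\mu)-\pi(\mu)\|\le2^{1-n}$, so the distribution of $c_n$ is within $2^{1-n}$ of the distribution of $\mu$ on cylinders of length $m_n$. By (iii), $\phi(z)$ begins with $c_n(z)$ outside a set of measure at most $2^{2-n}$. Letting $n\to\infty$ gives $\phi_*(\Psi\mu)=\mu$.
\end{proof}

Taking $\Delta_n=K$ for all $n$, we obtain the answer to the second question in (B).

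\begin{corol}\label{onlysimplex}
A family over $K$ that is realized by some zero-dimensional system is realized on $B$. Thus an aperiodic zero-dimensional system has a minimal model, for all its invariant measures at once, in every orbit equivalence class of minimal Cantor systems with the same simplex.
\end{corol}

\section{Realization of continuous families of automorphisms}\label{families}

\begin{thm}\label{positive}
Let $\Gamma_1\subset\Gamma_2\subset\cdots$ be nonempty compact subsets of $\ex K$. Let $T_\mu\in\Aut[0,1]$, $\mu\in\bigcup_n\Gamma_n$, be ergodic automorphisms that depend continuously on $\mu$ within each $\Gamma_n$. Then there is a minimal homeomorphism $T$ of $X$ such that $M(X,T)=K$ and $(X,\mu,T)$ is isomorphic to $T_\mu$ for all $\mu\in\bigcup_n\Gamma_n$.
\end{thm}

\begin{proof}
Choose continuous functions $a_i\colon K\to[0,1]$, $i\in\mathbb N$, that separate points and include all rational constants in $[0,1]$. Let $S$ be the shift on $Z=(\{0,1\}^{\mathbb N})^{\mathbb Z}$. For $\mu\in\bigcup_n\Gamma_n$, let $\Psi\mu$ be the image of Lebesgue measure under the map
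$$
y\mapsto\big(1_{[0,a_i(\mu))}(T_\mu^ky)\big)_{i\in\mathbb N,\,k\in\mathbb Z}.
$$
This map is equivariant, and it is injective because of the constants. So $(Z,\Psi\mu,S)$ is isomorphic to $T_\mu$. The sets $T_\mu^{-k}[0,a_i(\mu))$ vary continuously in measure on $\Gamma_n$, so $\Psi$ is continuous there. The numbers $a_i(\mu)$ can be read from $\Psi\mu$, so $\Psi$ is injective.

Let $\Delta_n=\{\mu\in K:\xi_\mu(\Gamma_n)=1\}$, and extend $\Psi$ by $\Psi\mu=\int\Psi\nu\,d\xi_\mu(\nu)$. The sets $\Gamma_n$ and $\Psi(\Gamma_n)$ are compact sets of ergodic measures. By uniqueness of the ergodic decomposition, $\Delta_n$ and $\Psi(\Delta_n)$ are closed faces, each affinely homeomorphic to the space of probability measures on $\Gamma_n$. Theorem \ref{faces} applies.
\end{proof}

Finite sets $\Gamma_n$ give the orbit equivalence theorem of \cite{KO}. We now show that $\sigma$-compactness cannot be weakened. The obstruction is that spectral measures depend continuously and affinely on the invariant measure, at non-ergodic points too. We combine this with the familiar fact that mutual singularity is a $G_\delta$ condition (compare \cite{CN}).

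Fix a weakly mixing flow $(R_t)$ on $[0,1]$ with singular spectrum, for instance a rigid weakly mixing Gaussian flow \cite{CFS}. The map $t\mapsto R_t$ is continuous, and $R_t$ is ergodic for $t\ne0$.

\begin{thm}\label{negative}
If $\ex K$ is not $\sigma$-compact, then there is a continuous affine function $\tau\colon K\to[1,3]$ such that the family $T_\mu=R_{\tau(\mu)}$ is not realized by any homeomorphism of a compact metric space.
\end{thm}

\begin{proof}
Hurewicz's theorem \cite[Theorem 21.18]{Ke} says that if an analytic subset $A$ of a Polish space is not $F_\sigma$, then there is a Cantor set $P$ such that $P\setminus A$ is countable and dense in $P$. Take such a set $P\subset K$ for $A=\ex K$, and put $P_0=P\setminus\ex K$.

Let $\sigma$ be a probability measure on $\mathbb R$ of the maximal spectral type of the flow on the functions with zero mean. It has no atoms and is carried by a Lebesgue null Borel set $N$. Its image $\sigma_t$ under $y\mapsto ty\bmod1$ has the maximal spectral type of $R_t$ on these functions. The measure $\sigma_t$ depends continuously on $t$, and it is carried by the Lebesgue null set $N_t=tN\bmod1$. For fixed $s\in[1,3]$ and $y\ne0$, the set of $t$ with $ty\bmod1\in N_s$ is null. By Fubini's theorem, the Borel set
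$$
\Omega=\{(s,t)\in[1,3]^2:\sigma_t(N_s)>0\}
$$
has Lebesgue measure zero.

Let $\zeta_0,\zeta_1,\dots$ be independent and uniformly distributed on $[0,1]$, and put
$$
\tau(\mu)=1+\zeta_0+\sum_{i\ge1}2^{-i}\zeta_i\,\mu(A_i).
$$
If $\mu\ne\nu$, choose $i$ with $\mu(A_i)\ne\nu(A_i)$. Given the other variables, $(\tau(\mu),\tau(\nu))$ is an invertible affine function of $(\zeta_0,\zeta_i)$. So it lies in $\Omega$ with probability zero. A measure $\mu\in P_0$ differs from all its ergodic components, and $P_0$ is countable. By Fubini's theorem again, we can fix the $\zeta_i$ so that, for every $\mu\in P_0$,
\begin{equation}\label{generic}
\sigma_{\tau(\nu)}(N_{\tau(\mu)})=0\quad\text{for }\xi_\mu\text{-almost every }\nu .
\end{equation}

Suppose that $(Y,S)$ realizes the family by means of $\Psi\colon K\to M(Y,S)$. Fix $g\in C(Y)$, and let $\varrho_\mu$ be the spectral measure of $g\circ S-g$ in the system $(Y,\Psi\mu,S)$. Its Fourier coefficients are integrals of continuous functions. So $\varrho_\mu$ depends continuously and affinely on $\mu\in K$. Since $g\circ S-g$ has zero mean,
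\begin{equation}\label{abscont}
\varrho_\nu\ll\sigma_{\tau(\nu)}\qquad(\nu\in\ex K).
\end{equation}
For $\mu\in P_0$, relations \eqref{generic} and \eqref{abscont} give
$$
\varrho_\mu(N_{\tau(\mu)})=\int\varrho_\nu(N_{\tau(\mu)})\,d\xi_\mu(\nu)=0 .
$$
Thus $\varrho_\mu\perp\sigma_{\tau(\mu)}$ for $\mu\in P_0$.

Singularity of these two measures is equivalent to the vanishing of
$$
\inf\Big\{\int\psi\,d\varrho_\mu+\int(1-\psi)\,d\sigma_{\tau(\mu)}:\ \psi\in C(\mathbb R/\mathbb Z),\ 0\le\psi\le1\Big\},
$$
which is an upper semicontinuous function of $\mu$. Therefore singularity holds on a dense $G_\delta$ subset of $P$. Let $g$ run through a countable dense subset of $C(Y)$. By Baire's theorem, there is $\nu\in P\setminus P_0$ with $\varrho_\nu\perp\sigma_{\tau(\nu)}$ for all these $g$. This $\nu$ is ergodic, so \eqref{abscont} gives $\varrho_\nu=0$ for all these $g$. Hence $S$ is the identity $\Psi\nu$-almost everywhere. This contradicts its isomorphism with $R_{\tau(\nu)}$.
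\end{proof}

\begin{thm}\label{main}
For a simple Bratteli diagram $B$ with simplex $K$, the following properties are equivalent:

{\rm(1)} the set $\ex K$ of ergodic measures is $\sigma$-compact;

{\rm(2)} a single scale captures all ergodic measures of $B$;

{\rm(3)} every continuous family over $K$ is realized on $B$;

{\rm(4)} every continuous family over $K$ is realized by a homeomorphism of some compact metric space.
\end{thm}

\begin{proof}
Theorem \ref{scale} gives $(1)\Leftrightarrow(2)$, and Theorem \ref{positive} gives $(1)\Rightarrow(3)$. The implication $(3)\Rightarrow(4)$ is immediate, and $(4)\Rightarrow(1)$ is Theorem \ref{negative}.
\end{proof}

\begin{corol}\label{criterion}
Suppose that $\ex K$ is $\sigma$-compact. A family over $K$ is realized by a minimal Cantor system if and only if it becomes continuous after each $T_\mu$ is replaced by a suitable isomorphic copy. In that case it is realized on $B$.
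\end{corol}

\begin{proof}
Only the necessity of continuity remains to be proved. Let $S$ be a minimal homeomorphism of a Cantor set $Y\subset\mathbb R$, and let $\nu\in M(Y,S)$. The distribution function of $\nu$ is an isomorphism of $(Y,\nu)$ onto $[0,1]$. Let $S_\nu$ be the image of $S$ under this isomorphism. A clopen set $A$ goes to a finite union of intervals $A_\nu$ whose endpoints are continuous in $\nu$, and $S_\nu A_\nu=(SA)_\nu$. For fixed $\nu$, the sets $A_\nu$ are dense in the measure algebra. It follows that $\nu\mapsto S_\nu$ is continuous.
\end{proof}

\section{The number of non-isomorphic ergodic measures}\label{poulsen}

By Theorem \ref{positive}, if $\ex K$ is $\sigma$-compact, then all ergodic measures can be made isomorphic to one prescribed automorphism. We show that this fails for the Poulsen simplex, which is the unique metrizable simplex with more than one point whose extreme points are dense \cite{LOS}. The proof uses Ornstein's $\bar d$-distance. Its repeated mixing of processes recalls the construction of non-Bernoulli $K$-automorphisms \cite{Orn}.

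\begin{thm}\label{continuum}
Let $S$ be a homeomorphism of a compact metric space $Y$. Suppose that $M(Y,S)$ has a closed face $\Delta$, with more than one point, in which the ergodic measures are dense. Then $\Delta$ contains a Cantor set $P$ of ergodic measures with the following property: for any automorphism $R$ of a Lebesgue space, $(Y,\nu,S)$ is a factor of $R$ for at most countably many $\nu\in P$. In particular, $S$ has continuum many pairwise non-isomorphic ergodic measures.
\end{thm}

\begin{proof}
Choose a real $f\in C(Y)$ whose integral is not constant on $\Delta$. For invariant measures $\mu,\nu$, put
$$
D(\mu,\nu)=\min_\chi\int|f(y)-f(y')|\,d\chi(y,y'),
$$
where $\chi$ ranges over the joinings of $\mu$ and $\nu$. By compactness, $D$ is jointly lower semicontinuous. If $\phi,\phi'$ are factor maps from $R$ onto $(Y,\nu,S)$ and $(Y,\nu',S)$, then $D(\nu,\nu')\le\|f\circ\phi-f\circ\phi'\|_{L^1}$. Since $L^1$ is separable, it suffices to find $c>0$ and a Cantor set of ergodic measures with pairwise $D$-distances greater than $c$.

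By a \emph{mixture} we mean a finite convex combination $\mu=\sum_it_i\mu_i$ of ergodic measures in $\Delta$. Decomposing a joining into ergodic components shows that $D(\mu,\nu)=\sum_it_iD(\mu_i,\nu)$ for ergodic $\nu$. It also shows that the distance between two mixtures is at least the smallest distance between a component of one and a component of the other. Put
$$
I(\mu)=\sum_{i,j}t_it_jD(\mu_i,\mu_j)=\sum_it_iD(\mu_i,\mu).
$$

\smallskip
\textbf{\textit{Claim}}. If $I(\mu)>c'$, then every neighborhood $U$ of $\mu$ in $\Delta$ contains infinitely many ergodic measures with pairwise distances greater than $c'$.

\smallskip
\textit{Proof of the claim.} The function $\nu\mapsto\sum_it_iD(\mu_i,\nu)$ is lower semicontinuous and equals $I(\mu)$ at $\mu$. So we may assume that $U$ is open and that this function exceeds $c'$ on $U$. Then $D(\mu,\nu)>c'$ for every ergodic $\nu\in U$. Suppose that ergodic measures $\nu_1,\dots,\nu_k\in U$ have been chosen. The open set $\{\nu\in U:D(\nu,\nu_i)>c'\text{ for }i\le k\}$ contains $\mu$, so it contains an ergodic measure $\nu_{k+1}$. The claim is proved.

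\smallskip
To make the limit measures ergodic, take a dense sequence $(g_j)$ in the unit ball of the real space $C(Y)$ and put
$$
J(\nu)=\sum_{j\ge1}2^{-j}\inf_N\Var_\nu\Big(\frac1N\sum_{k<N}g_j\circ S^k\Big).
$$
This function is upper semicontinuous. By the mean ergodic theorem, the $j$-th infimum is the variance of $\int g_j\,d\nu'$ over the ergodic components $\nu'$ of $\nu$. Hence $J(\nu)=0$ exactly when $\nu$ is ergodic. Moreover, $J(\nu)$ is small if all components of $\nu$ lie in a set of small diameter.

The average $\mu_\emptyset$ of two ergodic measures in $\Delta$ with different integrals of $f$ has $I(\mu_\emptyset)>0$. Fix $0<c<I(\mu_\emptyset)$ and put $U_\emptyset=\Delta$. For finite binary words $s$, we construct mixtures $\mu_s$ with $I(\mu_s)>c$ and open neighborhoods $U_s$ of $\mu_s$ in $\Delta$ such that
$$
\ol{U_{si}}\subset U_s,\qquad \operatorname{diam}U_{si}<2^{-|s|},\qquad J<2^{-|s|}\ \text{on }U_{si},\qquad D>c\ \text{on }U_{s0}\times U_{s1}.
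$$

Given $\mu_s$ and $U_s$, choose $c<c'<I(\mu_s)$ and an integer $r$ with $(1-1/r)c'>c$. Apply the claim in a small convex neighborhood of $\mu_s$ inside $U_s$ to get $2r$ ergodic measures. Let $\mu_{s0}$ and $\mu_{s1}$ be the averages of the first $r$ and of the last $r$ of them. Then $I(\mu_{si})\ge(1-1/r)c'>c$ and $D(\mu_{s0},\mu_{s1})>c$. If the neighborhood was small enough, then $J(\mu_{si})<2^{-|s|}$. The semicontinuity of $D$ and $J$ now gives the sets $U_{si}$.

Along each infinite binary word the sets $U_s$ decrease to a single measure, at which $J=0$. These measures form the required Cantor set.
\end{proof}

\begin{remar}
All Bernoulli shifts are factors of the Bernoulli shift of infinite entropy. So all but countably many measures in $P$ are not Bernoulli. By contrast, the entropy function of a minimal Cantor system with the Poulsen simplex can be any prescribed constant \cite{DS}.
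\end{remar}

\begin{remar}
We do not determine exactly which simplices admit a constant family. Nor do we give an intrinsic description of the realizable families when $\ex K$ is not $\sigma$-compact. Theorem \ref{negative} shows that such a description must involve more than continuity on $\ex K$.
\end{remar}

\section{Examples}\label{examples}

In both diagrams below, the matrix $(f^{(n)}_{v,w})$ has equal row sums $r_n$. Hence $q^{(n)}_{v,w}=f^{(n)}_{v,w}/r_n$ is the proportion of the paths to $v$ that pass through $w$. Suppose that vertices $w_k\in V_k$, $k\ge n$, satisfy
$$
q:=\prod_{k\ge n}q^{(k)}_{w_{k+1},w_k}>0 .
$$
By \eqref{mass}, the measure of the odometer through these vertices has a finite extension. After normalization it is an ergodic measure that gives the tower of $w_n$ mass at least $q$.

\begin{example}
Let $V_n=\{0,1\}^n$. Put $f^{(n)}_{v,w}=8^n+1$ if $w$ is a prefix of $v$, and $f^{(n)}_{v,w}=1$ otherwise. In the first case $q^{(n)}_{v,w}\ge1-4^{-n}$. So every $\omega\in\{0,1\}^{\mathbb N}$ defines an ergodic measure $\mu_\omega$, which depends continuously on $\omega$. By the Borel--Cantelli lemma, for any invariant probability, almost every path eventually follows the prefixes of some $\omega$. Thus $\ex K=\{\mu_\omega\}$ is a Cantor set.

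By Theorem \ref{main}, one minimal homeomorphism of $X_B$ makes all the $\mu_\omega$ isomorphic to any given ergodic automorphism. Another makes $\mu_\omega$ isomorphic to $R_{t(\omega)}$, for any given continuous function $t>0$. Both are orbit equivalent to the tail relation.
\end{example}

\begin{example}
Let $V_1$ have two vertices, each joined to $v_0$ by one edge. Given $V_n$, put $r_n=2^n|V_n|$. Let $V_{n+1}$ be the set of all vectors $v=(v_w)_{w\in V_n}$ of positive integers with sum $r_n$, and put $f^{(n)}_{v,w}=v_w$.

Every probability vector on $V_n$ is within $O(2^{-n})$ of a row of $(q^{(n)}_{v,w})$. Given $\mu\in K$, choose $w_{n+1}$ whose row approximates $(\mu(X_w^{(n)}))_{w\in V_n}$ in this way. Continue with vertices satisfying $q^{(k)}_{w_{k+1},w_k}>1-2^{-k}$ for $k>n$. The resulting ergodic measure agrees with $\mu$ on the cylinders of length $n$, up to a total error $O(2^{-n})$. Different choices of $w_{n+1}$ give different measures when $n\ge2$. So $K$ is the Poulsen simplex.

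By Theorem \ref{continuum}, every homeomorphism of $X_B$ with these invariant measures has continuum many non-isomorphic ergodic measures. By Theorem \ref{main}, no scale captures all ergodic measures of this diagram.
\end{example}

\end{document}
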